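\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}
\title{Permanent soliton explosions under nonlinear damping and the limits of their control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{keyword}
Soliton explosions; Nonlinear damping; Control
\PACS{05.45.Yv; 02.30.Jr; 47.54.+r}
\end{keyword}
\begin{abstract}
We study kinks of generalized Klein-Gordon equations whose damping $R(\phi_t)$ is negative at small velocities. It has been proposed that the kink can explode when the depth $R_m$ of the negative damping exceeds the largest restoring force $G_m$. We prove that, for $R_m>G_m$, arbitrarily small smooth perturbations of compact support make the kink emit any prescribed finite train of kinks and antikinks, which then travels with the light front forever. We characterize the attainable profiles and show that for $R_m<G_m$ they contain no kink-antikink pair. For generic finite-energy data the number of kinks reaches exponentially large values, and we find the exact exponent in the underdamped cubic model. No localized control can prevent these explosions. For an extended static control we find the threshold at which the permanent trains disappear.
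\end{abstract}
\end{frontmatter}

Kinks carry magnetic flux in long Josephson junctions and separate the domains of magnets and ferroelectrics \cite{KM}. A device based on them works only as long as one kink remains one kink.

This can fail. An inhomogeneous force can destabilize the shape mode of a kink and split it \cite{GBG02}. Later work has followed this mechanism into two dimensions, where it generates bubbles and drops \cite{GMG,Marin}.

Gonz\'alez, Bellor\'{\i}n and Guerrero \cite{GBG} described another route, which needs no external force (see also \cite{GBG07}). They considered a damping term that is negative at small velocities. They stated that the kink can break into a highly nonstationary state when the extremum $R_m$ of this term exceeds the extremum $G_m$ of the restoring force, illustrated this with a simulation, and proposed a static force as a remedy. We know of no proof of these statements. The spectrum of a static kink cannot provide one, since it depends on the damping only through its slope at zero, which does not determine $R_m$.

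Several related phenomena are known. The weakly nonlinear Rayleigh wave equation, which has no potential, develops sawtooth waves \cite{Hall,LN}. The sine-Gordon equation with linear damping and constant bias has kink arrays moving at the speed of light \cite{Fiore}. Modulation theory predicts kink trains at the edges of the region that invades an unstable state of an undamped Klein-Gordon equation \cite{Kam}. In viscoelasticity, a nonmonotone constitutive law stabilizes a continuum of phase patterns \cite{Pego}. Our construction uses sawtooth waves and this kind of pointwise bistability. Its new element is a way to reach a prescribed pattern from an arbitrarily small perturbation, far from any weakly nonlinear limit.

We work with the model of Ref. \cite{GBG},
\begin{equation}
\phi_{tt}+R(\phi_t)-\phi_{xx}-G(\phi)=F(x,t),\qquad G=-U'. \label{model}
\end{equation}
The potential $U\ge0$ is smooth, vanishes at two nondegenerate minima $\phi_-<\phi_+$, and is positive between them. The force $F$ is bounded and continuous. The damping $R$ is smooth and odd, with $R'<0$ for $|v|<v_c$, $R'>0$ for $|v|>v_c$, and $R(v)\to\infty$ as $v\to\infty$. We put
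\[
b=-R'(0),\qquad R_m=-R(v_c),\qquad G_m=\max_{[\phi_-,\phi_+]}|G| .
\]
For the cubic damping $R(v)=av^3-bv$ we have $R_m^2=4b^3/27a$. The condition $R_m>G_m$ then reads $4b^3>a$ for the $\phi^4$ force $G=(\phi-\phi^3)/2$, and $4b^3>27a$ for sine-Gordon.

We will show that $R_m=G_m$ is the exact threshold for permanent kink-antikink pairs at the light front (Theorems \ref{t1} and \ref{t2}). We then determine how fast kinks can multiply (Theorem \ref{t3}), and finally turn to control.

Fix a point $x_0$ and introduce
\[
s=t-(x-x_0),\qquad y=t+(x-x_0),\qquad u(s,y)=\phi(x,t).
\]
Thus $s$ is the depth behind the light front emitted to the right from $x_0$. With $p=u_y$ and $q=u_s$ we have $\phi_t=p+q$ and $\phi_x=p-q$, and Eq. (\ref{model}) becomes
\begin{equation}
4p_s=4q_y=G(u)+F-R(p+q). \label{null}
\end{equation}
By a solution we mean a $C^1$ function satisfying (\ref{null}). Picard iteration along characteristics gives local existence, uniqueness, unit propagation speed and continuous dependence for data in $C^1\times C^0$.

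These solutions exist for all $t\ge0$. Indeed, the energy density $\mathcal H=\frac12(\phi_t^2+\phi_x^2)+U$ obeys
\begin{equation}
\mathcal H_t-(\phi_t\phi_x)_x=\phi_t\,[F-R(\phi_t)]\le C, \label{energy}
\end{equation}
which bounds $\phi$ locally. Wherever $|q|\ge|p|$, the sum $p+q$ is zero or has the sign of $q$, so the damping contributes at most $R_m$ to $4\partial_y|q|$. The same holds for $p$. Hence $\max(|p|,|q|)$ is locally bounded too.

Fix $L>0$ and consider the strip $0\le s\le L$. A \emph{background} is a solution $\bar\phi$, defined for all real $t$, such that $\bar\phi-\phi_+$, $\bar\phi_t$, $\bar\phi_x$ and $F$ tend to zero uniformly in this strip as $t\to\infty$. The main example is the static kink $\phi_K$ with $F=0$. Others are the vacuum $\phi_+$, a kink moving more slowly than light, and a kink pinned by a static force that vanishes at infinity.

A \emph{seed} is a perturbation $(\psi_0,\psi_1)\in C^1\times C^0$ of the data $(\bar\phi,\bar\phi_t)|_{t=0}$ that vanishes for $x\ge x_0$. Its norm is $\sup(|\psi_0|+|\psi_0'|+|\psi_1|)$. A seed \emph{produces} a profile $f$ with accuracy $\delta$ if the perturbed solution satisfies
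\[
|\phi(x_0+t-s,t)-f(s)|\le\delta\qquad\text{for all } s\in[0,L]\text{ and all large }t .
\]

Which profiles should we expect? For $F=0$, a function $u=f(s)$ solves (\ref{null}) exactly when $R(f')=G(f)$. Let $r_-(c)$ and $r_+(c)$ be the smallest and largest real roots of $R(v)=c$. For $|c|<R_m$ there is a third root $r_0(c)$, and
\[
r_-<-v_c<r_0<v_c<r_+ .
\]
Under $4q_y=c-R(q)$ the outer roots attract and the middle root repels. Alternating between the outer roots gives sawtooth waves, and fine teeth can imitate any slope in between. This suggests the condition
\begin{equation}
f(0)=\phi_+,\qquad r_-(G(f))\le f'\le r_+(G(f))\quad\text{a.e. in }[0,L]. \label{adm}
\end{equation}

\begin{thm}\label{t1}
Assume $R_m>G_m$. Fix $x_0$, $L$ and a background. Let $f:[0,L]\to[\phi_-,\phi_+]$ be Lipschitz and satisfy (\ref{adm}). For every $\delta>0$ there are smooth seeds of arbitrarily small norm, supported in $[x_0-L-1,x_0]$, that produce $f$ with accuracy $\delta$. All seeds sufficiently close to one of these do so as well.
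\end{thm}

The seed may sit on the kink itself. Any $f$ with values in $[\phi_-,\phi_+]$, $f(0)=\phi_+$ and $|f'|\le v_c$ is allowed. For example, divide $[0,L]$ into $n$ slots of length $2(\phi_+-\phi_-)/v_c$, and fill each with either the vacuum or a kink-antikink pair. For every $n$, all $2^n$ outcomes occur in every neighborhood of the kink, and they persist forever.

\emph{Proof.} The idea is to move $q$ from the repelling root to an attracting root at one depth after another, slowly enough that $p$ stays small. We do this by prescribing $q$ on a line that crosses the strip at a small angle.

\emph{Step 1: constants.} Choose a compact interval $J$, containing $[\phi_-,\phi_+]$ in its interior, with $A=\max_J|G|<R_m$. The functions $\rho_j=r_j\circ G$, $j\in\{-,0,+\}$, are smooth on $J$. Fix $0<\mu<v_c/2$ and $V>2v_c$ such that
\begin{equation}
-R(v)\ge A+\mu\ \text{ if }|v-v_c|\le2\mu,\qquad R(v)\ge A+\mu\ \text{ if }v\ge V-\mu. \label{margin}
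\end{equation}
Put $I_0=[-v_c-\mu,v_c+\mu]$, $I_+=[v_c-\mu,V]$ and $I_-=-I_+$. For $z\in J$, the only root of $R(v)=G(z)$ in $I_j$ is $\rho_j(z)$, and it is simple. By compactness there is $\nu>0$ such that
\begin{equation}
D_j(v,z)=\frac{R(v)-R(\rho_j(z))}{4\,(v-\rho_j(z))},\qquad v\in I_j,\ z\in J, \label{secant}
\end{equation}
satisfies $D_\pm\ge\nu$ and $D_0\le-\nu$.

\emph{Step 2: a sawtooth close to $f$.} This is the usual relaxation argument for differential inclusions \cite{AC}. Divide $[0,L]$ into cells of length $\eta$, and solve
\[
g'=\rho_{\sigma(s)}(g),\qquad g(0)=\phi_+ .
\]
On each cell we take $\sigma=+$ if $g\le f$ at its left end, and $\sigma=-$ otherwise. In the first case (\ref{adm}) gives $-C|g-f|\le(g-f)'\le2V$, and the second case is symmetric. So the error on a cell is at most the larger of $2V\eta$ and $e^{C\eta}$ times the error at its left end. Hence $|g-f|\le2V\eta\,e^{CL}$, and $g$ stays in $J$ if $\eta$ is small.

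For $\theta\in\mathbb R$ define $g_\theta$ on $[0,L]$ by $g_\theta(0)=\phi_+$ and
\[
g_\theta'=\rho_{\sigma(s)}(g_\theta)\quad(s<\theta),\qquad g_\theta'=\rho_0(g_\theta)\quad(s>\theta).
\]
Since $\rho_0(\phi_\pm)=0$, we have $g_\theta\equiv\phi_+$ for $\theta\le0$, while $g_\theta=g$ for $\theta\ge L$. For the same reason, the distance from $g_\theta$ to $[\phi_-,\phi_+]$ is at most $C\eta$, uniformly in $\theta$. Fix $\eta$ so small that $|g-f|\le\delta/2$ and all the $g_\theta$ take values in one compact subset of the interior of $J$.

\emph{Step 3: slow switching.} Let $0<\epsilon<\mu$, and let bars refer to the background. Choose $Y\ge L$ such that $|\bar u-\phi_+|$, $|\bar p|$, $|\bar q|$ and $|F|$ are at most $\epsilon$ on $\Omega=[0,L]\times[Y,\infty)$. For $T\ge Y$ put
\[
\tau(s)=T+s/\epsilon .
\]
Let $\chi:[0,L]\to I_0$ be continuous, with $|\chi-\sigma v_c|\le\mu$ outside a set $E$ of measure at most $\epsilon$. We solve (\ref{null}) in $\Omega$ with the conditions
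\begin{equation}
u(0,y)=\bar u(0,y),\qquad q(s,\tau(s))=\chi(s). \label{picard}
\end{equation}
We claim that, for small $\epsilon$, this problem has a unique solution, and that
\begin{equation}
|p|\le C\epsilon,\qquad |u(s,y)-g_{\epsilon(y-T)}(s)|\le C\epsilon\qquad\text{in }\Omega. \label{track}
\end{equation}
Here $C$ and the bound on $\epsilon$ do not depend on $Y$, $T$ or $\chi$.

Let $\hat u$ and $\hat p$ be the nearest points to $u$ in $J$ and to $p$ in $[-\mu,\mu]$. Consider first the truncated system
\[
u_s=q,\qquad p_s=q_y=H,\qquad 4H=G(\hat u)+F-R(q+\hat p),
\]
with (\ref{picard}) and $p(0,y)=\bar p(0,y)$. Fix $s$, and regard $u$ and $p$ as given continuous functions of $y$. Then $q$ solves a scalar equation, starting from $y=\tau(s)$. By (\ref{margin}), $H>0$ when $|q-v_c|\le\mu$ or $q=-V$, and $H<0$ when $|q+v_c|\le\mu$ or $q=V$. It follows that $|q|\le V$ for all $y\ge Y$, and that
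\begin{equation}
q\in I_0\ \text{ for }y\le\tau(s),\qquad q\in I_{\sigma(s)}\ \text{ for }y\ge\tau(s),\ s\notin E. \label{trap}
\end{equation}

On any interval $[Y,Y']$ with $Y'\ge\tau(L)$, the map $(u,p)\mapsto(q,H)$ is bounded, Lipschitz in the sup norm, and continuous in $s$. So $u_s=q$, $p_s=H$ is an ordinary differential equation in $C([Y,Y'])^2$, with a unique solution on $0\le s\le L$. The solutions for different $Y'$ agree. Also $u_y=\bar p(0,y)+\int_0^sH\,ds'=p$.

Put $P(s)=\sup_{y\ge Y}|p(s,y)|$, which is finite because $H$ is bounded. Put $d=q-\rho_j(\hat u)$, where $j=0$ for $y<\tau(s)$ and $j=\sigma(s)$ for $y>\tau(s)$. For $s\notin E$, Eqs. (\ref{secant}) and (\ref{trap}) and the bound $|\hat u_y|\le P$ give
\[
H=-D_j\,d+O(P+\epsilon),\qquad d_y=-D_j\,d+O(P+\epsilon)\quad\text{a.e.}
\]
The second equation contracts as $y$ moves away from $\tau(s)$ in either direction. Therefore
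\[
|d|+|H|\le Ce^{-\nu|y-\tau(s)|}+C\,(P(s)+\epsilon),\qquad s\notin E.
\]
On $E$ both $d$ and $H$ are bounded. The key point is that $\int_0^Le^{-\nu|y-\tau(s)|}ds\le2\epsilon/\nu$ for every $y$. Consequently
\begin{equation}
\int_0^s(|d|+|H|)\,ds'\le C\epsilon+C\int_0^sP\,ds'. \label{volterra}
\end{equation}

Since $p_s=H$, Gronwall's inequality gives $P\le C\epsilon$. Then (\ref{volterra}) gives $\int_0^L|d|\,ds\le C\epsilon$. At fixed $y$, the equation $u_s=\rho_j(\hat u)+d$ differs from that of $g_{\epsilon(y-T)}$ only by the term $d$, and the values at $s=0$ differ by at most $\epsilon$. A second use of Gronwall's inequality gives (\ref{track}).

For small $\epsilon$ we thus have $u\in J$ and $|p|<\mu$, so the truncation is inactive. Uniqueness for the untruncated problem follows from the same Lipschitz estimates on compact sets. This proves the claim.

For $y\ge\tau(L)$ the profile in (\ref{track}) is $g$. Since $y=2t-s$, taking $C\epsilon<\delta/2$ yields
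\begin{equation}
|u-f|<\delta\qquad\text{for }t\ge T/2+t_\epsilon,\qquad t_\epsilon=L(1+1/\epsilon)/2. \label{ripe}
\end{equation}

\emph{Step 4: the past of this solution.} Take $|\chi|\le v_c$, with $\chi(0)=\bar q(0,T)$ and $\chi=\sigma v_c$ outside $E$. Here $E$ is a small neighborhood of $s=0$ and of the jumps of $\sigma$. Let $\Delta$ denote the difference from the background. Then $\Delta u$, $\Delta p$ and $\Delta q$ vanish on $s=0$.

For $Y\le y\le T$, the velocities $w=p+q$ and $\bar w=\bar p+\bar q$ satisfy $|w|\le v_c+2\mu$ and $|\bar w|\le2\epsilon$. The function $-R(w)/w$ is continuous and positive on $|w|\le v_c+2\mu$. So, for small $\epsilon$,
\[
\beta=-\frac{R(w)-R(\bar w)}{w-\bar w}\ge\beta_0>0 .
\]
We fix $\epsilon$ from now on. The differences obey
\[
\Delta u_s=\Delta q,\qquad 4\Delta p_s=4\Delta q_y=\beta\,\Delta q+O(|\Delta u|+|\Delta p|).
\]
For $0<\lambda<\beta_0/4$ write $\|z\|_s=\sup_{Y\le y\le T}e^{\lambda(T-y)}|z(s,y)|$. Integrating backward from $y=T$, and forward from $s=0$, we obtain
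\begin{gather*}
\|\Delta q\|_s\le C+C\,(\|\Delta u\|_s+\|\Delta p\|_s),\\
\|\Delta u\|_s+\|\Delta p\|_s\le C\int_0^s(\|\Delta u\|_{s'}+\|\Delta p\|_{s'}+\|\Delta q\|_{s'})\,ds'.
\end{gather*}
Gronwall's inequality gives, with $C$ independent of $T$,
\begin{equation}
|\Delta u|+|\Delta p|+|\Delta q|\le Ce^{-\lambda(T-y)},\qquad Y\le y\le T. \label{past}
\end{equation}

When the background is the vacuum, this can be improved. In that case (\ref{past}) implies $\beta=b+O(e^{-\lambda(T-y)})$, so $\int_y^{y'}\beta\ge b(y'-y)-C$. Repeating the argument gives (\ref{past}) for every $\lambda<b/4$.

\emph{Step 5: the seed.} With $u(0,y)=\bar u(0,y)$ prescribed, $q(\cdot,y)$ determines $u$ and $p$ by integration in $s$. So (\ref{null}) is also an ordinary differential equation in $y$ for $q\in C([0,L])$, locally Lipschitz near the background. The background solves it on the fixed interval $-L\le y\le Y$. For large $T$, our solution therefore continues down to $y=-L$, and stays within $Ce^{-\lambda T}$ of the background there.

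On $t=0$ the difference defines $(\psi_0,\psi_1)$ on $[x_0-L,x_0]$, with $\psi_0=\psi_0'=\psi_1=0$ at $x_0$. Extend it by zero to the right, and cut it off within distance $1/2$ to the left. This gives a seed of norm
\begin{equation}
O(e^{-\lambda T}). \label{seed}
\end{equation}
The region $t\ge0$, $s\le L$ depends only on the data in $x\ge x_0-L$. Hence the solution generated by the seed is $\bar u$ for $s\le0$ and $u$ in the strip. By (\ref{ripe}) it produces $f$, and its norm tends to zero as $T\to\infty$.

A nearby seed leaves the values on $s=0$ unchanged. By continuous dependence, it changes $q$ by less than $\mu$ on the compact segment $y=\tau(s)$. The new solution thus satisfies (\ref{picard}) with another $\chi$ allowed in Step 3, and (\ref{ripe}) still holds. Finally, a small shift to the left followed by mollification makes the seed smooth. \hfill$\square$

Could a large seed produce other profiles, or produce pairs when $R_m<G_m$? The next result says that it cannot.

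\begin{thm}\label{t2}
Let $R_m$ be arbitrary and $f\in C([0,L])$. Suppose that for every $\delta>0$ some seed, of any size, produces $f$ with accuracy $\delta$. Then $f$ is Lipschitz and satisfies (\ref{adm}). In particular, if $R_m<G_m$, then $f$ cannot descend to $\phi_-$ and return to $\phi_+$.
\end{thm}

\emph{Proof.} On $s=0$ the solution equals the background. So $f(0)=\phi_+$ and $p(0,y)\to0$. Take $\delta\le1$. All statements below concern large $y$, and the constants do not depend on $\delta$ or on the seed.

We first bound $p$ and $q$. We have $|p(0,y)|\le1$ and $|G(u)+F|\le B$ for some $B$. Choose $v_1>v_c$ with $R(v_1)\ge\max(B+1,R_m)$, and $k$ with $4k>B+R(v_1)$. Put
\[
Q(y)=\max\Big\{v_1+1,\ \max_s\,(|q(s,y)|-ks)\Big\}.
\]
Then
\begin{equation}
|p|\le Q+ks-v_1. \label{lag}
\end{equation}
Indeed, this holds at $s=0$. At a point where $p$ equals the right side we have $p+q\ge-v_1$, so $4p_s\le B+R(v_1)<4k$. The lower bound is symmetric.

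At a point where $|q|=Q+ks$, inequality (\ref{lag}) shows that $p+q$ has the sign of $q$ and modulus at least $v_1$. There $4\partial_y|q|\le-1$. So $Q$ falls to $v_1+1$ in finite time and stays there. Thus $|p|+|q|\le C$, and consequently $|u_y|+|q_y|\le C$.

Next compare the equations for $p(\cdot,y)$ and $p(\cdot,y')$. Gronwall's inequality in $s$ gives
\[
|p(s,y)-p(s,y')|\le C|y-y'|+o(1)\qquad(y,y'\to\infty).
\]
Since $|u-f|\le\delta$, the mean of $p=u_y$ over $[y,y+\sqrt\delta]$ has modulus at most $2\sqrt\delta$. Hence $|p|\le C\sqrt\delta$, and
\[
|4q_y-G(f(s))+R(q)|\le C\sqrt\delta .
\]
It follows that $\limsup_{y\to\infty}q(s,y)\le r_+(G(f(s))+C\sqrt\delta)$. For $s_1<s_2$, Fatou's lemma yields
\[
f(s_2)-f(s_1)\le2\delta+\int_{s_1}^{s_2}r_+\big(G(f(s))+C\sqrt\delta\big)\,ds .
\]
The function $r_+$ is increasing and right-continuous, so we may let $\delta\to0$. The lower bound with $r_-$ is symmetric. This proves that $f$ is Lipschitz and satisfies (\ref{adm}).

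If $R_m<G_m$, then $|G|>R_m$ on some interval of levels inside $(\phi_-,\phi_+)$. On that interval $r_-(G)=r_+(G)$ has the sign of $G$. So $f$ can cross it in one direction only. \hfill$\square$

For $R_m>G_m$, Theorems \ref{t1} and \ref{t2} together identify all attainable profiles with values between the vacua.

Can a single small perturbation make the number of kinks grow without bound? Fix levels $\phi_-<\alpha_-<\alpha_+<\phi_+$. Let $N(t)$ be the largest number of passages of $\phi(\cdot,t)$ between the regions $\phi<\alpha_-$ and $\phi>\alpha_+$, counted from left to right. The kink has $N=1$.

Let $X$ be the set of data $(\phi_K+\psi_0,\psi_1)$ for which $\psi_0$, $\psi_0'$ and $\psi_1$ are continuous, square integrable and vanish at infinity. These data have finite energy. The sum of the $L^2$ and sup norms of the three functions makes $X$ a complete metric space.

\begin{thm}\label{t3}
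Let $F=0$ and $R_m>G_m$.

(a) For each $0<\kappa<b$, the data with $N(t)\ge e^{\kappa t}$ for all large $t$ are dense in $X$.

(b) On a dense $G_\delta$ subset of $X$, $\limsup_{t\to\infty}t^{-1}\log N(t)\ge b$.

(c) If $R(v)=av^3-bv$ and $b^2<4U''(\phi_\pm)$, every solution with data in $X$ satisfies $N(t)\le C(1+t)^3e^{bt}$. In this case the generic exponent in (b) is exactly $b$.
\end{thm}

\emph{Proof.} (a) After an arbitrarily small change in $X$, the data equal $(\phi_+,0)$ for $x\ge\ell$, with $\ell$ large. Use the proof of Theorem \ref{t1} with the vacuum as background. Take for $f$ one kink-antikink pair, and $\delta$ smaller than both $\phi_+-\alpha_+$ and $\alpha_--\phi_-$.

Choose $\kappa/4<\lambda<b/4$. By (\ref{ripe}) and (\ref{seed}), for every large $n$ there is a seed of norm at most $Cn^{-2\lambda/\kappa}$ whose pair is present for all $t\ge\kappa^{-1}\log n$. For $n\ge n_0$, translate this seed so that its point $x_0$ lies at $x_n$, where
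\[
x_{n_0}=\ell+L+1,\qquad x_{n+1}=x_n+n+L+1 .
\]
The supports have bounded length and do not overlap, and $4\lambda/\kappa>1$. So the sum of the seeds tends to zero in the norm of $X$ as $n_0\to\infty$.

At time $t$, the window $[x_n+t-L,x_n+t]$ depends only on the data in $[x_n-L,x_n+2t]$. If $2t\le n$, it sees only the $n$-th seed. Each $n$ with $\max(n_0,2t)\le n\le e^{\kappa t}$ therefore contributes a pair. The windows are disjoint, so $N(t)\ge e^{\kappa t}$ for large $t$.

(b) For an integer $n\ge1$, consider the data such that $N(t)>e^{(b-1/n)t}$ for some $t>n$. This set is open by continuous dependence and dense by (a). Baire's theorem applies to the intersection over $n$.

(c) Put $m^2=U''(\phi_+)$, $\psi=\phi-\phi_+$, $z=\psi_t-b\psi/2$, and
\[
W=\tfrac12\big[z^2+\psi_x^2+(m^2-b^2/4)\,\psi^2\big].
\]
For bounded $\psi$, a direct calculation gives
\[
W_t-(z\psi_x)_x=bW+z\,[-a\psi_t^3+O(\psi^2)]\le bW+C|\psi|\,W .
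\]
In the last step we used $-a\psi_t^4+\frac12ab\,\psi\psi_t^3\le C\psi^4$, which is Young's inequality.

Fix $t$ and an integer $i\ge t$. For $0\le t'\le t$, let $\mathcal E(t')$ be the integral of $W$ over $[i-t+t',\,i+1+t-t']$. The boundary flux has the favorable sign because $|z\psi_x|\le W$. These intervals have length at least one, so $|\psi|\le C\mathcal E^{1/2}$ on them. Hence
\[
\mathcal E'\le b\,\mathcal E+C\mathcal E^{3/2}\qquad\text{while }\mathcal E\le1 .
\]
For a small constant $c>0$, the bound $\mathcal E(0)\le ce^{-bt}$ therefore implies $\mathcal E(t)\le2c$. This in turn gives $\phi(\cdot,t)>\alpha_+$ on $[i,i+1]$.

The initial integral of $W$ over $x\ge0$ is finite, and each point lies in at most $2t+2$ of the intervals $[i-t,i+1+t]$. So $\mathcal E(0)>ce^{-bt}$ for at most $C(1+t)e^{bt}$ values of $i$. The same argument applies on the left with $\phi_-$, and only $O(1+t)$ unit cells remain in the middle. Thus $\phi(\cdot,t)$ takes values in $(\alpha_-,\alpha_+)$ on at most $C(1+t)e^{bt}$ unit cells.

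By (\ref{energy}), each cell holds energy at most $C(1+t)^2$. Each passage requires energy at least $\int_{\alpha_-}^{\alpha_+}\sqrt{2U}\,d\phi>0$ inside these cells. The bound on $N(t)$ follows. \hfill$\square$

The simulation in Ref. \cite{GBG} uses the $\phi^4$ force with $a=1$ and $b=0.7$. There $R_m\approx0.2254$, $G_m\approx0.1925$ and $U''(\phi_\pm)=1$. So Theorem \ref{t1} and all parts of Theorem \ref{t3} apply, and the generic exponent is $0.7$.

What can an external control achieve against these explosions?

\begin{cor}
Assume $R_m>G_m$.

(a) Let a kink be pinned by a static force $F_c(x)$ that tends to zero as $x\to+\infty$, however strong it is elsewhere. Then Theorem \ref{t1} holds for this kink.

(b) Let the control vanish for $x\ge\ell$, and otherwise be arbitrary, including time-dependent and feedback controls. Then Theorem \ref{t1} for $\phi_K$ with $x_0\ge\ell+L$, and Theorem \ref{t3}(a), remain true. The perturbations can be chosen independently of the control.

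(c) In the $\phi^4$ model, let a kink be pinned by a static force with $F_c(+\infty)=h$, where $|h|<G_m$. Consider pairs that join the two shifted vacua. If $|h|<R_m-G_m$, arbitrarily small seeds produce any number of such pairs. If $|h|>R_m-G_m$, no profile containing such a pair can be produced with arbitrary accuracy.
\end{cor}

\emph{Proof.} In (a), the pinned kink is a background. In (b), the backward light cones of the strips we used lie in $x\ge\ell$, where the control vanishes. For (c), note that the proofs of Theorems \ref{t1} and \ref{t2} do not use the equality of the two minima of $U$. They apply with $G+h$ in place of $G$, with $F_c-h$ in place of $F$, and with $\phi_\pm$ the outer zeros of $G+h$. Between these zeros, $\max|G+h|=G_m+|h|$. \hfill$\square$

Thus the static remedy proposed in Ref. \cite{GBG} cannot make a kink robust against nonlinear damping if the force is localized. To remove the permanent trains, the force must extend to infinity. For the parameters above, the critical far-field value is $R_m-G_m\approx0.033$.

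These results have limits. We have not treated the borderline case $R_m=G_m$, or explosions driven by forcing under linear damping. Theorem \ref{t2} concerns patterns that keep their shape behind the light front, and it does not exclude other forms of breakup when $R_m<G_m$. A compactly supported seed is shown to produce any prescribed finite number of pairs, whereas the unbounded growth in Theorem \ref{t3} uses perturbations of unbounded support.

The multiplication of topological defects is a common route to disorder in active media \cite{CH}. In the Klein-Gordon systems studied here, negative damping amplifies a small perturbation, and the two stable velocity branches store it as a pattern behind the light front. The condition $R_m>G_m$ is what allows both branches to carry the field across the potential barrier.

\end{document}
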